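\documentclass[a4paper,USenglish]{lipics-v2016}

\usepackage{microtype}
\theoremstyle{plain}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SYS}{\mathcal{S}}
\newcommand{\DSPACE}{\operatorname{DSPACE}}
\newcommand{\NTIME}{\operatorname{NTIME}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title{A Sublinear Space Theorem for Restarting and Finite-Change Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sublinear Space for Restarting Automata}

\maketitle

\begin{abstract}
Restarting automata and finite-change automata accept only deterministic context-sensitive languages, but it was not known whether they miss any context-sensitive language. We prove that they miss even a deterministic one. More generally, a nondeterministic one-tape machine that modifies its tape $t\geq n$ times can be simulated in deterministic space $O(t/\sqrt{\log t})$, however long it runs.
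\end{abstract}

\section{Introduction}

Restarting automata were defined by P.~Jan\v{c}ar, F.~Mr\'az, M.~Pl\'atek and J.~Vogel \cite{jancar95} as a model of analysis by reduction in linguistics. Such an automaton scans a word with a finite control, replaces a short factor by a shorter one, and starts again from the left end. When auxiliary letters are allowed, the monotone automata accept exactly the context-free languages \cite{jancar99}. The general nondeterministic ones, known as RWW- and RRWW-automata, accept all growing context-sensitive languages and some NP-complete languages \cite{jurdzinski04}. Their relations to the Chomsky hierarchy are surveyed in \cite{otto03}.

An older model turned out to be closely related. In 1979, B.~von Braunm\"uhl and R.~Verbeek \cite{braunmuhl79} studied \emph{finite-change automata}, nondeterministic linear bounded automata that may read a cell as often as they like but alter it only a bounded number of times. T.~Jurdzi\'nski and F.~Otto \cite{jurdzinski07} showed that these are equivalent to \emph{shrinking} restarting automata, in which rewriting decreases a weight instead of the length. If FC denotes the resulting class of languages, the known inclusions \cite{braunmuhl79, jurdzinski07} are $\NTIME(n)\subseteq\mathrm{FC}$ and
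\[
	\mathrm{RWW}\subseteq\mathrm{RRWW}\subseteq\mathrm{FC}\subseteq\DSPACE(n)\subseteq\mathrm{CSL}.
\]
Since $\mathrm{FC}\subseteq\mathrm{NP}$, the third inclusion is strict unless $\mathrm{NP}=\mathrm{PSPACE}$. To our knowledge it has remained open, without such an assumption, whether any two classes of this chain differ.

The natural way to separate a class from linear space is to simulate it in sublinear space. For deterministic linear time this was done by J.~Hopcroft, W.~Paul and L.~Valiant \cite{hopcroft77}, whose bound was greatly improved by R.~Williams \cite{williams25}. For nondeterministic linear time it became possible only with the recent subexponential algorithms for 3-SAT \cite{claude26, openai26}. Cruz (see \cite{bendaniel26}) implemented one of them in small space, and S.~Ben Daniel \cite{bendaniel26} obtained $\NTIME(t)\subseteq\DSPACE(t/\sqrt{\log t})$. This does not settle the case of restarting automata. Each of their $\Theta(n)$ rewrites takes place at a freely chosen position, so a step by step simulation guesses $\Theta(n\log n)$ bits, and the resulting space bound is worse than linear.

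We prove here that the same saving can be obtained when $t$ counts only the modifications of the tape of a one-tape machine. It follows that $\mathrm{FC}\subseteq\DSPACE(n/\sqrt{\log n})$, so that RWW, RRWW and FC are proper subclasses of the deterministic context-sensitive languages.

Section~\ref{sec:main} contains the statement and its corollaries. In Section~\ref{sec:cutting} we express the existence of an accepting computation by tensor networks of linear size. Section~\ref{sec:evaluation} explains how to evaluate such a network in sublinear space, and Section~\ref{sec:total} combines the two.

The new step is Section~\ref{sec:cutting}. Dividing the tape into blocks and time into epochs goes back to \cite{hopcroft77} and is also the starting point of \cite{bendaniel26, strassle26}. Those simulations rely on a head visiting few blocks during an epoch, whereas one of our epochs may touch all blocks in an arbitrary order. We record only how many steps each block receives in each epoch, and arrange that neither the order of the steps nor their positions are ever communicated. The method of Section~\ref{sec:evaluation} is not ours. It comes from \cite{claude26}, we follow the elementary form given by S.~Gaspers \cite{gaspers26}, and its use for saving space is due to Cruz and Ben Daniel. As these sources are recent preprints, we prove in full a version that suffices for the separation.

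\section{Definitions}

Logarithms are in base 2, and $[P]$ is 1 if the statement $P$ holds and 0 otherwise. Space is counted in bits and does not include the read-only input.

\subsection{Automata}

\begin{definition}[Window Machine]
	A \emph{window machine} has a finite set $Q$ of states and one tape, which initially contains ${\vdash}w{\dashv}$ where $w$ is the input. A configuration is written $xqy$, where $xy$ is the tape and the position of $q\in Q$ is that of the head. The machine is nondeterministic and has finitely many transitions, of two kinds:
	\begin{itemize}
		\item \emph{moves}, which are those of a two-way finite automaton and leave the tape unchanged;
		\item \emph{rewrites} $qu\to vq'v'$, where $u,v,v'$ are tape words, which turn $xquy$ into $xvq'v'y$.
	\end{itemize}
	It accepts $w$ if an accepting state can be reached from $q_0{\vdash}w{\dashv}$, where $q_0$ is the initial state.
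\end{definition}

A one-tape Turing machine is a window machine in which only the steps that alter a cell are rewrites.

\begin{definition}[Finite-Change Automaton]
	A \emph{finite-change automaton} is a nondeterministic linear bounded automaton for which there is a constant $c$ such that no accepting computation alters a cell more than $c$ times.
\end{definition}

\begin{definition}[Restarting Automaton]
	A \emph{restarting automaton} is a window machine that works in cycles until it halts. A cycle begins at the left end in state $q_0$, contains one rewrite, and ends by returning to the left end and to $q_0$. Every rewrite must shorten the tape. In a \emph{shrinking} restarting automaton, letters have positive integer weights and every rewrite must decrease the total weight instead.
\end{definition}

RRWW-automata are the restarting automata that scan from left to right, and RWW-automata are those that moreover restart right after the rewrite. We will use only one property of all these models: an accepting computation on an input of length $n$ contains $O(n)$ rewrites.

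\subsection{Guarded Systems}

\begin{definition}[Guarded System]
	A \emph{guarded system} $\SYS$ consists of finite alphabets $\Sigma\subseteq\Gamma$, two words $\alpha,\beta\in\Gamma^*$, a regular language $F\subseteq\Gamma^*$ and finitely many \emph{rules} $(L,u\to v,R)$, where $u,v\in\Gamma^*$ and the \emph{guards} $L,R\subseteq\Gamma^*$ are regular. Such a rule allows the \emph{step} $xuy\Rightarrow xvy$ for all $x\in L$ and $y\in R$.

	A word $w\in\Sigma^*$ is \emph{accepted} if some sequence of steps, or \emph{derivation}, leads from $\alpha w\beta$ to a word of $F$. The system is \emph{$t$-bounded} if every accepted word of length $n$ has such a derivation of at most $t(n)$ steps.
\end{definition}

These rules are the usual meta-instructions of restarting automata \cite{otto03} without the length condition. The following translation is routine.

\begin{proposition}
	\label{prop:machines}
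	If a window machine accepts each word of length $n$ in its language by some computation with at most $t(n)$ rewrites, then this language is accepted by a $3t$-bounded guarded system.
\end{proposition}
\begin{proof}
	Let $\Gamma$ consist of the tape letters, the states, and a copy $\bar q$ of each state $q$. Put $\alpha=q_0{\vdash}$ and $\beta={\dashv}$. Let $F$ be the set of configurations from which moves alone lead to an accepting state. Let $D$ be the set of words with exactly one plain state and one barred state, such that moves alone lead from the configuration indicated by the former to the one indicated by the latter. Both sets are recognized by two-way nondeterministic finite automata, so they are regular \cite{vardi89}.

	For each $q$, the set $\{(x,y)\mid x\bar qy\in D\}$ is a finite union of products $L\times R$ of regular languages. We take the corresponding rules $(L,\varepsilon\to\bar q,R)$. We add rules that erase a plain state when a barred state is present. For each rewrite $qu\to vq'v'$ we add a rule that replaces $\bar qu$ by $vq'v'$ when no other state is present. These three kinds of rules can only be applied in cyclic order, and one round simulates any number of moves followed by one rewrite.
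\end{proof}

\subsection{Networks}

\begin{definition}[Network]
	A \emph{network} has finitely many vertices and, for each unordered pair $\{a,b\}$ of distinct vertices, a variable $x_{ab}\in\{0,1\}^{\lambda_{ab}}$ of \emph{width} $\lambda_{ab}\geq 0$. Each vertex $a$ carries an integer-valued function $f_a$ of the variables $(x_{ab})_{b\neq a}$. The \emph{value} of the network is
	\[
		\sum_{x}\ \prod_a f_a\bigl((x_{ab})_{b\neq a}\bigr),
	\]
	where $x$ ranges over all assignments to the variables.
\end{definition}

\begin{definition}[Spread Network]
	The \emph{total width} of a network is $\sum_{\{a,b\}}\lambda_{ab}$, and the \emph{degree} of a vertex $a$ is $d_a=\sum_{b\neq a}\lambda_{ab}$. For an integer $N$, the network is \emph{$(N,s)$-spread} if its total width is at most $N$ and every degree is at most $N/s$.
\end{definition}

An algorithm receives a network as the table of its widths together with a procedure for its vertex functions.

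\section{The Main Theorem}
\label{sec:main}

\begin{theorem}[Sublinear Space]
	\label{theo:main}
	Let $t(n)\geq n$ be computable from $1^n$ in space $O(\log t(n))$. The language of every $t$-bounded guarded system belongs to
	\[
		\DSPACE\left(\frac{t}{\sqrt{\log t}}\right).
	\]
\end{theorem}

Our proof is self-contained for the weaker bound $t/(\log t)^{1/60}$, which is enough for the next corollary. The exponent $1/2$ is obtained in Subsection~\ref{ssec:half} by replacing one subroutine with a lemma of \cite{bendaniel26}.

\begin{corollary}
	\label{cor:separation}
	There is a deterministic context-sensitive language over a one-letter alphabet that is accepted by no restarting automaton, shrinking or not, and by no finite-change automaton. None of these automata accepts the context-sensitive language of pairs of inequivalent regular expressions over $\{0,1\}$.
\end{corollary}
\begin{proof}
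	By Proposition~\ref{prop:machines} and Theorem~\ref{theo:main}, the languages of these automata are in $\DSPACE(n/(\log n)^{1/60})$. The first statement then follows by the diagonal argument of \cite{stearns65}. On input $1^n$, let $2^e$ be the largest power of 2 dividing $n$. Simulate the $e$-th deterministic machine on $1^n$ for at most $2^n$ steps within $n$ cells, and accept if and only if it rejects. This language is in $\DSPACE(n)$ and differs from every language decided in space $o(n)$.

	Inequivalence of regular expressions is context-sensitive, and every context-sensitive language reduces to it in logarithmic space with output of linear length \cite{stockmeyer73}. If it were in $\DSPACE(n/(\log n)^{1/60})$, the diagonal language would be too.
\end{proof}

With the full bound of Theorem~\ref{theo:main}, the same diagonal language gives a superlinear lower bound.

\begin{corollary}
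	There is a language in $\DSPACE(n)$ that no nondeterministic one-tape Turing machine accepts with $t(n)$ alterations of its tape, for any $t(n)=o(n\sqrt{\log n})$ satisfying the hypotheses of Theorem~\ref{theo:main}.
\end{corollary}

\subsection{Preliminary Remarks}

We call a guarded system \emph{elementary} if each of its rules inserts one letter or deletes one letter, that is, if $|uv|=1$.

\begin{claim}
	\label{cla:elementary}
	In Theorem~\ref{theo:main} we may assume that the system is elementary.
\end{claim}
\begin{proof}
	For each rule $(L,u\to v,R)$, take three new letters $\#_1,\#_2,\#_3$ used by no other rule. Let $w_0,\ldots,w_e$ be the sequence
	\[
		u,\quad \#_1u,\quad \#_1u\#_2,\ \ldots,\ \#_1\#_2,\quad \#_1\#_2\#_3,\quad \#_2\#_3,\ \ldots,\ \#_2v\#_3,\quad v\#_3,\quad v,
	\]
	in which the letters of $u$ are deleted, and those of $v$ inserted, one at a time from left to right. Thus $e=|uv|+6$. For $i<e$ write $w_i=yu'y'$ and $w_{i+1}=yv'y'$ with $|u'v'|=1$. We replace the rule by the $e$ rules $(Ly,u'\to v',y'R)$. The languages $L$, $R$ and $F$ remain subsets of $\Gamma^*$, where $\Gamma$ is the old alphabet.

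	The new steps are exactly the steps $xw_ix'\Rightarrow xw_{i+1}x'$ with $x\in L$ and $x'\in R$. When $0<i<e$, the new letters in $xw_ix'$ and the factor between them determine the rule and the index $i$, hence also $x$ and $x'$. Only one step is therefore possible from such a word. Consequently the derivations between words of $\Gamma^*$ are the old ones with each step expanded. The language is unchanged and $t$ is multiplied by a constant.
\end{proof}

For the rest of the proof we fix an elementary $t$-bounded system $\SYS$. We also fix a morphism $h$ from $\Gamma^*$ to a finite monoid $M$ that recognizes $F$ and all guards, so that $X=h^{-1}(h(X))$ for each of these languages $X$. The product of their syntactic morphisms will do.

\section{Cutting a Derivation}
\label{sec:cutting}

Let $w$ be the input and put
\[
	z=\alpha w\beta,\qquad T=|z|+t(|w|),\qquad K=\lceil T^{1/3}\rceil.
\]
We cut a derivation from $z$ into $K$ blocks in space and $K$ epochs in time. Each block will check \emph{where} its steps take place, and each epoch will check \emph{in which order} its steps take place. These are the two expensive pieces of information, and we will see that the checks need to share only a constant number of bits per step.

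\subsection{Blocks}

A \emph{split derivation} is a sequence of $K$-tuples of words, whose components are called \emph{blocks}. Each tuple is obtained from the previous one $(y_1,\ldots,y_K)$ by changing one block $y_i=xux'$ into $xvx'$, for a rule $(L,u\to v,R)$ such that
\[
	y_1\cdots y_{i-1}\,x\in L\qquad\text{and}\qquad x'\,y_{i+1}\cdots y_K\in R.
\]
We say that this step belongs to block $i$. Concatenating the blocks of each tuple gives an ordinary derivation.

\begin{lemma}
	\label{lem:balanced}
	Every derivation of at most $t(|w|)$ steps from $z$ comes from a split derivation in which each block has initial length at most $K^2$ and receives at most $2K^2$ steps.
\end{lemma}
\begin{proof}
	Regard each letter of $z$ and each inserted letter as a separate \emph{token}. There are at most $T\leq K^3$ tokens. We arrange all of them in one list. Start with the tokens of $z$ in their order. When a token is inserted, place it in the list immediately after its left neighbor in the current word, or at the front if it has none. Deleted tokens stay in the list. By induction, the tokens of every word of the derivation appear in the list in their left to right order.

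	Cut the final list into $K$ intervals of at most $K^2$ tokens, and let block $i$ consist at each moment of the tokens of interval $i$ that are present. A step belongs to the block of the token that it inserts or deletes, and each token is involved in at most two steps.
\end{proof}

\subsection{Events}

A block depends on the rest of the word only through two elements of $M$. An \emph{event} is a triple $(l,m,r)\in M^3$. We say that a word $y$ \emph{can become} $y'$ by this event if $h(y')=m$ and there are a rule $(L,u\to v,R)$ and words $x,x'$ such that
\[
	y=xux',\qquad y'=xvx',\qquad l\,h(x)\in h(L),\qquad h(x')\,r\in h(R).
\]
Since $h$ recognizes the guards, the following claim is immediate.

\begin{claim}
	\label{cla:event}
	Let $(y_1,\ldots,y_K)$ be a tuple of words, $l=h(y_1\cdots y_{i-1})$ and $r=h(y_{i+1}\cdots y_K)$. Replacing $y_i$ by $y'$ is a step of a split derivation if and only if $y_i$ can become $y'$ by the event $(l,h(y'),r)$.
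\end{claim}

\begin{definition}[Realizable List]
	A list of events $e_1,\ldots,e_c$ is \emph{realizable} from a word $y$ if there are words $y^0=y,y^1,\ldots,y^c$ such that $y^{\nu-1}$ can become $y^\nu$ by $e_\nu$ for each $\nu$.
\end{definition}

\begin{definition}[Schedulable Lists]
	Consider $K$ registers $\mu_1,\ldots,\mu_K$ with values in $M$, and $K$ lists of events. An event $(l,m,r)$ of the $i$-th list can be \emph{executed} when $\mu_1\cdots\mu_{i-1}=l$ and $\mu_{i+1}\cdots\mu_K=r$, and its execution sets $\mu_i$ to $m$. For $\mathbf{m},\mathbf{m}'\in M^K$, the lists are \emph{schedulable} from $\mathbf{m}$ to $\mathbf{m}'$ if they have an interleaving, preserving the order of each list, that can be executed from the register values $\mathbf{m}$ and ends with the values $\mathbf{m}'$.
\end{definition}

\subsection{The Network of an Outline}

\begin{definition}[Outline]
	An \emph{outline} consists of
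	\begin{itemize}
		\item a factorization $z=z_1\cdots z_K$ with $|z_i|\leq K^2$ for all $i$;
		\item integers $c_{ij}\geq 0$ for $1\leq i,j\leq K$, with $\sum_j c_{ij}\leq 2K^2$ for all $i$ and $\sum_i c_{ij}\leq K^2$ for all $j$;
		\item tuples $\mathbf{m}_0,\ldots,\mathbf{m}_K\in M^K$ such that $\mathbf{m}_0=(h(z_1),\ldots,h(z_K))$ and the product of the components of $\mathbf{m}_K$ is in $h(F)$.
	\end{itemize}
\end{definition}

Fix an encoding of events by words of $\kappa\geq 1$ bits. The network of an outline has $K$ \emph{block vertices} and $K$ \emph{epoch vertices}. Block $i$ and epoch $j$ share a variable of width $\kappa c_{ij}$, which we read as a list $E_{ij}$ of $c_{ij}$ events. All other widths are zero. The vertex functions are 0 on invalid encodings, and otherwise
\begin{align*}
	f_{\text{block }i}&=[\text{the concatenation $E_{i1}\cdots E_{iK}$ is realizable from $z_i$}],\\
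	f_{\text{epoch }j}&=[\text{the lists $E_{1j},\ldots,E_{Kj}$ are schedulable from $\mathbf{m}_{j-1}$ to $\mathbf{m}_j$}].
\end{align*}

\begin{proposition}
	\label{prop:outline}
	The word $w$ is accepted if and only if the network of some outline has a nonzero value.
\end{proposition}
\begin{proof}
	The value is nonzero exactly when some choice of the lists $E_{ij}$ makes all vertex functions equal to 1.

	Suppose that $w$ is accepted. Take an accepting derivation of at most $t(|w|)\leq K^3$ steps and split it by Lemma~\ref{lem:balanced}. Divide its steps into $K$ consecutive epochs, possibly empty, of at most $K^2$ steps each. Let $z_1,\ldots,z_K$ be the initial blocks, $c_{ij}$ the number of steps of block $i$ in epoch $j$, and $\mathbf{m}_j$ the tuple of images of the blocks after $j$ epochs. This is an outline. Let $E_{ij}$ list the events that Claim~\ref{cla:event} associates with the steps of block $i$ in epoch $j$. The successive contents of block $i$ show that $E_{i1}\cdots E_{iK}$ is realizable. The actual order of the steps of epoch $j$ shows that $E_{1j},\ldots,E_{Kj}$ are schedulable.

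	Conversely, consider an outline and lists for which all vertex functions are 1. For each block $i$, choose words $y_i^0=z_i,y_i^1,\ldots$ that realize $E_{i1}\cdots E_{iK}$. For each epoch choose an executable interleaving. Epoch $j+1$ starts from the register values $\mathbf{m}_j$ with which epoch $j$ ends, so the concatenation of these interleavings can be executed from $\mathbf{m}_0$ and ends with $\mathbf{m}_K$. In it, the events of block $i$ occur in the order $E_{i1}\cdots E_{iK}$.

	To a prefix of this execution that contains $\nu_i$ events of each block $i$, we associate the tuple $(y_1^{\nu_1},\ldots,y_K^{\nu_K})$. We have $\mu_i=h(y_i^{\nu_i})$ for all $i$ after every prefix. Indeed this holds initially, and the next event $(l,m,r)$ of block $i$ sets $\mu_i$ to $m=h(y_i^{\nu_i+1})$. Hence, when this event is executed, $l$ and $r$ are the images of the actual words to the left and to the right of block $i$. By Claim~\ref{cla:event}, the tuples form a split derivation. It starts from $z$, and its last word has its image in $h(F)$, so this word is in $F$.
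\end{proof}

\begin{lemma}
	\label{lem:size}
	The outlines can be enumerated in space $O(K^2\log K)$. The network of each outline is $(\kappa K^3,K/2)$-spread, and its vertex functions can be computed deterministically in space $O(K^2\log K)$.
\end{lemma}
\begin{proof}
	An outline is given by $O(K^2)$ numbers of $O(\log K)$ bits, and its conditions can be checked in that space. The total width is $\kappa\sum_{i,j}c_{ij}\leq\kappa K^3$ and each degree is at most $2\kappa K^2$.

	For a block vertex, we try all sequences of at most $2K^2$ pairs made of a rule and a position, and apply them to $z_i$. The word never has more than $3K^2$ letters. For an epoch vertex, we try all sequences of at most $K^2$ block indices and run the $K$ registers.
\end{proof}

\section{Evaluating a Network}
\label{sec:evaluation}

This section does not involve $\SYS$, and all its implied constants are absolute. For an $(N,s)$-spread network with $g$ vertices and a modulus $p\geq 2$, we write $\tau=\log(Ngp)$. Vertex functions are always computed modulo $p$.

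\begin{proposition}[Network Evaluation]
	\label{prop:evaluation}
	For $s\geq 2$, the value modulo $p$ of an $(N,s)$-spread network with $g$ vertices can be computed deterministically in space
	\[
		O\left(\frac{N}{(\log s)^{1/60}}+(g^2+s)\,\tau\right)
	\]
	in addition to the space needed for one call to a vertex function.
\end{proposition}

The proof repeatedly replaces the network by a sum of networks with fewer vertices and smaller total width. The next three lemmas adapt Lemmas 7, 8, 10 and 11 of \cite{gaspers26}.

\subsection{Grouping}

\begin{lemma}
	\label{lem:grouping}
	Let $H\leq N$ and $\lambda\geq 2N/H^2+3N/\sqrt{s}$ be positive integers. An $(N,s)$-spread network with $g$ vertices has the same value as a network with $H$ vertices in which all widths are $\lambda$. A description of the new network can be found in space $O(g\tau)$. Its vertex functions can be computed in space $O(\lambda+N/s+\tau)$ by calling the old ones one at a time.
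\end{lemma}
\begin{proof}
	Send each vertex independently to a uniformly random class among $H$. For two classes $A,B$, possibly equal, let $Y_{AB}=\sum\lambda_{ab}\,[a\in A]\,[b\in B]$, summed over ordered pairs of distinct vertices. Its expectation is at most $2N/H^2$. The indicators of two disjoint pairs are independent, and those of two intersecting pairs have covariance at most $H^{-2}$. Therefore
	\[
		\operatorname{Var}Y_{AB}\leq H^{-2}\sum_a(2d_a)^2\leq H^{-2}\cdot\frac{4N}{s}\cdot 2N.
	\]
	The $H^2$ variances sum to at most $8N^2/s$. For some assignment of classes, every $Y_{AB}$ is thus within $3N/\sqrt s$ of its expectation, and hence at most $\lambda$. We find an assignment with all $Y_{AB}\leq\lambda$ by exhaustive search.

	The classes are the new vertices. The variable of a pair $\{A,B\}$ is the concatenation of the old variables between $A$ and $B$ in a fixed order, padded with zeros to length $\lambda$. The function of $A$ is 0 if a padding bit is not zero. Otherwise it is the sum of $\prod_{a\in A}f_a$ over the variables with both ends in $A$. The value is unchanged by distributivity. This sum ranges over at most $\lambda$ bits, and the argument of each $f_a$ has at most $N/s$ bits.
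\end{proof}

\subsection{Crossings}

\begin{lemma}
	\label{lem:crossing}
	Let $\lambda$ be a multiple of 10. For $x,y,u,v\in\{0,1\}^\lambda$ we can write $[x=v][y=u]=C_\row+C_\col$ with
	\[
		C_\row=\sum_{\theta}\varphi(\theta,x,y)\,\psi(\theta,u,v),\qquad
		C_\col=\sum_{\theta}\varphi'(\theta,x,u)\,\psi'(\theta,y,v),
	\]
	where $\theta$ ranges over $\{0,1\}^{1.8\lambda}$. All these functions are integer-valued and computable modulo $p$ in space $O(\lambda+\log p)$.
\end{lemma}
\begin{proof}
	For each coordinate $i$ we have
	\[
		[x_i=v_i][y_i=u_i]=P_i+Q_i,\qquad P_i=[x_i=u_i][y_i=v_i],\qquad Q_i=-(y_i-x_i)(v_i-u_i).
	\]
	Indeed, if $x_i=y_i$ or $u_i=v_i$ then $Q_i=0$ and the left side equals $P_i$. Otherwise $(u_i,v_i)$ is $(x_i,y_i)$ or $(y_i,x_i)$, and the identity reads $0=1-1$ or $1=0+1$. Multiplying over all coordinates gives the sum of the terms $\prod_{i\in S}Q_i\prod_{i\notin S}P_i$ for $S\subseteq\{1,\ldots,\lambda\}$. Let $C_\row$ collect the terms with $|S|\geq\lambda/2$, and $C_\col$ the others.

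	The function $b_0(x_i,y_i)=y_i-x_i$ and the indicators $b_1,b_2,b_3$ of the pairs $00$, $10$, $11$ form a $\ZZ$-basis of the integer functions of two bits. Expand each $P_i$ and $Q_i$ in this basis, with coefficients that depend on $(u_i,v_i)$. Only $b_0$ occurs in $Q_i$. Hence $C_\row$ is a combination of the products $\prod_i b_{d_i}(x_i,y_i)$, with coefficients that depend on $(u,v)$, in which the word $d\in\{0,1,2,3\}^\lambda$ has at most $\lambda/2$ nonzero digits. There are at most $2^\lambda3^{\lambda/2}\leq 2^{1.8\lambda}$ such words. Let $\theta$ be the rank of $d$ among them, $\varphi$ the product and $\psi$ its coefficient. Both are set to 0 for unused values of $\theta$.

	For $C_\col$, expand in the variables $(x_i,u_i)$, using $b_0=[x_i=u_i]$ and the indicators of $01$, $10$, $11$. Now only $b_0$ occurs in $P_i$, and each term has more than $\lambda/2$ factors $P_i$, so the same count applies. Every function is computed by enumerating the words $d$ and the sets $S$.
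\end{proof}

\subsection{Reducing the Width}

\begin{lemma}
	\label{lem:round}
	Let $k\geq 256$ and $N\geq k^6$. The value of an $(N,k^{10})$-spread network with $g$ vertices is the sum of the values of a family of $(\lfloor 0.96N\rfloor,k/3)$-spread networks with $k$ vertices. These networks can be enumerated in space $O((g+k^4)\tau)$. Their vertex functions can be computed in space $O(N/k+\tau)$ by calling the old ones one at a time.
\end{lemma}
\begin{proof}
	Let $\lambda$ be the least multiple of 10 that is at least $(2+3/k)N/k^4$. The hypotheses give $\lambda\leq 2.02N/k^4$. Apply Lemma~\ref{lem:grouping} with $H=k^2$ and place the resulting vertices on a $k\times k$ grid. Give each end of each variable its own copy. The value is then the sum, over all copies, of the product of the vertex functions and of one equality test for each pair of vertices.

	A pair of vertices that share neither a row nor a column is a diagonal of exactly one rectangle of the grid. In a rectangle, let $x,y,u,v$ be the copies of the two diagonal variables held by the upper left, upper right, lower left and lower right corners. The two tests form the factor $[x=v][y=u]$, which we replace by $C_\row+C_\col$. Expanding gives one term for each choice of $C_\row$ or $C_\col$ in each of the $\binom k2^2$ rectangles. We turn each term into a network.

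	Suppose that at least half of the rectangles carry $C_\row$. We write every factor that involves two rows as a sum, over a new variable $\theta$, of a product of two functions that each involve $\theta$ and one row:
	\begin{itemize}
		\item for $C_\row$ we use Lemma~\ref{lem:crossing}, with $\theta$ of width $1.8\lambda$;
		\item for $C_\col$ we use $\sum_\theta[(x,y)=\theta]\,C_\col(\theta,u,v)$, with $\theta$ of width $2\lambda$;
		\item for a test $[\xi=\xi']$ within a column we use $\sum_\theta[\xi=\theta][\xi'=\theta]$, with $\theta$ of width $\lambda$.
	\end{itemize}
	Once the new variables are fixed, the sum over the copies is a product of $k$ sums, one for each row. The term is therefore the value of a network whose vertices are the rows. The variable of two rows is the concatenation of the new variables between them. The function of a row is the sum, over its copies, of the product of all factors that involve them. If fewer than half of the rectangles carry $C_\row$, we proceed in the same way with columns, using the decomposition of $C_\col$ from Lemma~\ref{lem:crossing}.

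	The variable of a rectangle has width at most $1.9\lambda$ on average, so the total width is at most
	\[
		\binom k2k\lambda+\binom k2^2\cdot 1.9\lambda\ \leq\ 0.475\,k^4\lambda\ \leq\ 0.96N.
	\]
	Two rows share at most $k\lambda+\binom k2\cdot 2\lambda=k^2\lambda$ bits. Each degree is thus at most $k^3\lambda\leq 2.02N/k\leq 3\lfloor 0.96N\rfloor/k$.

	A network of the family is described by the grouping, one bit for each rectangle, and its table of widths. To compute the function of a row we enumerate its copies, which have at most $k^3\lambda=O(N/k)$ bits, and evaluate the factors one after the other. By Lemmas~\ref{lem:grouping} and~\ref{lem:crossing}, each factor needs $O(\lambda+N/k^{10}+\tau)$ more bits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:evaluation}]
	Let $k_i=4^{11^i}$, so that $k_i/3\geq k_{i-1}^{10}$ for $i\geq 1$. The algorithm of level $i$ receives an $(N_i,k_i^{10})$-spread network. If $i=0$ or $N_i<k_i^6$, it sums over all assignments directly. Otherwise it enumerates the networks of Lemma~\ref{lem:round} with $k=k_i$, evaluates each of them at level $i-1$ with $N_{i-1}=\lfloor 0.96N_i\rfloor$, and adds the results.

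	If $s<k_0^{10}$, direct summation meets the stated bound. Otherwise we start with $N_j=N$ at the largest level $j$ such that $k_j^{10}\leq s$. A vertex function built at level $i$ calls only vertex functions of the network received at level $i$, and never the evaluation algorithm. At any moment the memory therefore holds at most one enumeration and one vertex computation for each level, one direct summation, and one call to an original vertex function. Since $N_i\leq 0.96^{j-i}N$, the space apart from that call is
	\[
		O\left(0.96^jN\Bigl(1+\sum_{i\geq 1}\frac{0.96^{-i}}{k_i}\Bigr)+(g^2+k_j^6)\,\tau\right)
		=O\bigl(0.96^jN+(g^2+s)\,\tau\bigr).
	\]
	The maximality of $j$ gives $11^j>(\log s)/220$. As $0.96^{60}<1/11$, we get $0.96^j=O((\log s)^{-1/60})$.
\end{proof}

\section{Total Space}
\label{sec:total}

\subsection{The Algorithm}

Finitely many short inputs can be answered from a table, so we assume that $K$ is large. Let $N=\kappa K^3$. The value of the network of an outline is an integer between 0 and $2^N$. If it is not zero, it cannot be divisible by $N+1$ distinct primes.

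The algorithm enumerates all outlines and the first $N+1$ primes $p$, which have $O(\log N)$ bits. For each pair it computes the value of the network modulo $p$ by Proposition~\ref{prop:evaluation}, and it accepts if some result is not zero. It is correct by Proposition~\ref{prop:outline}. By Lemma~\ref{lem:size} we have $g=2K$, $s=K/2$ and $\tau=O(\log K)$, so the space is
\[
	O\left(\frac{K^3}{(\log K)^{1/60}}+K^2\log K\right)=O\left(\frac{t}{(\log t)^{1/60}}\right).
\]
This completes the proof of Corollary~\ref{cor:separation}.

\subsection{Improving the Exponent}
\label{ssec:half}

Ben Daniel gives a more economical evaluation procedure, based on sharper crossing identities from \cite{claude26}. It uses the sizes $H_0=2^{x_0}$ and $H_{j+1}=(2^{3j+x_0}H_j)^2$, where $x_0$ is a sufficiently large constant. They satisfy $\log H_j=\Theta(2^j)$ and $H_{j+1}\leq H_j^{10}$. In our notation his result reads as follows.

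\begin{lemma}[{\cite[Lemma 9]{bendaniel26}}]
	\label{lem:bendaniel}
	There is a constant $C\geq 1$ with the following property. Let $T\geq 2$ and $b=\lfloor\lceil\log(T+2)\rceil^{3/4}\rfloor$, and let $p$ be a prime of $O(\log T)$ bits that exceeds a certain threshold of order $b^2$. Consider a network with $H_j$ vertices and all widths equal to $\lambda$, where $H_j^2\lambda$ is polynomially bounded in $T$. If its vertex functions can be computed modulo $p$ with $W$ bits besides their read-only arguments, then its value modulo $p$ can be computed in space
	\[
		O\left(\Bigl(2^{-j/2}+\frac{\log 2b}{b}\Bigr)H_j^2\lambda+W+H_j^C\log^2T+(j+1)2^{O(b)}\right).
	\]
\end{lemma}

Keep $T$, $N$ and $s=K/2$ as above. Put $\delta=\min(1/13,1/(2C))$ and take the largest $j$ with $H_j\leq T^\delta$. Then $H_j\geq T^{\delta/10}$, so $2^j=\Theta(\log T)$, and $H_j^4\leq s$ for large $T$. Apply Lemma~\ref{lem:grouping} to the network of an outline, with $H=H_j$ and $\lambda=\lceil 5N/H_j^2\rceil$. The new network has $H_j^2\lambda=O(T)$, and by Lemma~\ref{lem:size} its vertex functions need
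\[
	W=O(\lambda+K^2\log K)=O(T^{1-\delta/5})
\]
bits. In the bound of Lemma~\ref{lem:bendaniel}, the first term is $O(T/\sqrt{\log T})$ and the others are smaller. We use this procedure in place of Proposition~\ref{prop:evaluation}, with the first $N+1$ primes above the threshold. Since $T=\Theta(t)$, Theorem~\ref{theo:main} follows.

\section{Conclusion}

Restarting automata and finite-change automata are strictly weaker than deterministic linear bounded automata. The proof counts only rewrites, so it also covers restarting automata that rewrite several times in a cycle or that keep their state when they restart.

The saving in space is small, but it matches the best one known for nondeterministic linear time. Since $\NTIME(n)\subseteq\mathrm{FC}$, a better bound for finite-change automata would improve that result too. The simulation is far from polynomial time, and we do not know whether FC is strictly contained in $\mathrm{NP}\cap\mathrm{CSL}$.

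The inclusions $\mathrm{RWW}\subseteq\mathrm{RRWW}\subseteq\mathrm{FC}$ are not settled here. One way to show that they are equalities would be to divide the number of rewrites by an arbitrary constant at the price of a larger alphabet. Section~\ref{sec:cutting} reduces the information exchanged between the parts of a computation to a linear amount, but each part still has to find positions or an order for its own steps. An exhaustive search does this in small space, and we do not see how to do it with few rewrites.

\end{document}
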